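\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\EE}{\mathrel{E}}
\newcommand{\FF}{\mathrel{F}}
\newcommand{\KK}{\mathrel{K}}
\newcommand{\RR}{\mathrel{R}}
\newcommand{\UU}{\mathrel{U}}
\newcommand{\res}{\upharpoonright}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\kb}{\operatorname{kb}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}[section]
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{maindfn}{Definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Partition properties and primeness at arbitrary complexity]{Borel partition properties and prime equivalence relations of arbitrary complexity}
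\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Borel equivalence relation embeds into a Borel equivalence relation $F$ which satisfies the infinite exponent partition relation $F\to_B(F)^\omega_R$ for every analytic $R$ to which $F$ is not reducible. In particular, the prime and the Borel weakly compact equivalence relations of Clemens are cofinal under Borel reducibility. The same method shows that the complete analytic equivalence relation is prime if every real has a sharp, and we prove that it is not prime if $V=L$. We also show that Borel weak compactness is not cofinal among Borel orbit equivalence relations, nor among countable ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dichotomies of Silver and of Harrington--Kechris--Louveau \cite{HKL} each compare one fixed equivalence relation with all Borel equivalence relations at once. Kechris and Louveau \cite{KL} showed that this stops at $\bbE_0$: no Borel equivalence relation strictly above $\bbE_0$ is comparable with all the others. Clemens \cite{Cle} proposed to recover global dichotomies higher up by treating a quotient space as a cardinal and asking for pigeonhole and partition properties. We use his notation, and quote \cite{Cle} by the numbering of its arXiv version.

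\begin{maindfn}[Clemens]
We call $F$ \emph{prime to} $R$ if for each Borel homomorphism $\varphi$ from $F$ to $R$ there is a Borel reduction $f$ of $F$ to itself such that $\varphi\circ f$ maps into one $R$-class. A Borel $F$ with more than one class is \emph{prime} if it is prime to every Borel $R$ with $F\not\leq_B R$.
\end{maindfn}

\begin{maindfn}
For $n\leq\omega$, let $[F]^n$ be the set of $n$-sequences of pairwise $F$-inequivalent points. An \emph{$R$-coloring} of $[F]^n$ is a Borel map $\chi$ from $[F]^n$ to the domain of $R$ such that $\chi(p)\RR\chi(q)$ whenever $p(i)\FF q(i)$ for all $i$. A set $A$ is \emph{homogeneous} if $\chi$ maps $A^n\cap[F]^n$ into one $R$-class. Following Clemens, $F\to_B(E)^n_R$ means that every symmetric $R$-coloring has a Borel homogeneous set $A$ with $E\leq_B F\res A$, and $F$ is \emph{Borel weakly compact} if $F\to_B(F)^2_2$.
\end{maindfn}

Few examples appear in the literature. The theorems of Ramsey, Galvin and Conley \cite{Con} give the Borel weak compactness of $\Delta(\omega)$, $\Delta(\bbR)$ and $\bbE_0$. Two further relations are known to be prime: equality of countable sets of reals, $\bbF_2$, by Kanovei--Sabok--Zapletal \cite{KSZ}, and $\bbE_0^\omega$, by Shani \cite{Sh1}. All of these are reducible to $\bbF_2$. Shani \cite{Sh2} also showed that the Friedman--Stanley jump $\bbF_\omega$ is prime to every isomorphism relation to which it is not reducible. In the other direction, Clemens proved that $\bbF_2$ and $\bbE_1$ are not Borel weakly compact. He asked whether anything above $\bbE_0$ is, whether each $E$ has some $F$ prime to it, and whether each $E$ has some $F$ with $F\to_B(E)^2_2$ \cite[Questions 5.2, 7.2, 7.5]{Cle}.

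We answer these three questions positively by showing that a far stronger property holds cofinally often. It allows infinite exponent, drops symmetry, and admits the largest possible class of color spaces.

\begin{maindfn}
A Borel equivalence relation $F$ with infinitely many classes is \emph{sequentially Ramsey} if, for every analytic equivalence relation $R$ with $F\not\leq_B R$, every $R$-coloring of $[F]^\omega$ has a Borel homogeneous set $A$ with $F\leq_B F\res A$.
\end{maindfn}

\begin{mainthm}\label{main}
Every Borel equivalence relation embeds continuously into a sequentially Ramsey Borel equivalence relation. In particular, the Borel weakly compact equivalence relations, and the prime ones, are cofinal among Borel equivalence relations.
\end{mainthm}

So global dichotomies of the kind proposed by Clemens exist at every height. The theorem also shows that the general assertion of \cite[Lemma 5.8]{Cle}, that exponent $3$ is impossible for relations with perfectly many classes, must be restricted. The coloring given there works for $\Delta(\bbR)$, and Chan and Meehan \cite{CM} found one for $\bbE_0$, but such colorings need not extend to larger quotients.

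The proof uses only Baire category, and it has a version for arbitrary quotients of the reals. The theory in the next statement is equiconsistent with ZFC \cite{She}, and holds in $L(\bbR)$ under determinacy.

\begin{mainthm}\label{choiceless}
Assume $\mathrm{ZF}+\mathrm{DC}$ and that all sets of reals have the Baire property. Every surjective image of $\bbR$ injects into an infinite surjective image $Q$ of $\bbR$ with the following property. If $Q$ does not inject into $Y$, then every map from the injective $\omega$-sequences of $Q$ to $Y$ is constant on those from some subset equinumerous with $Q$.
\end{mainthm}

We next turn to the complete analytic equivalence relation, which is realized by bi-embeddability of countable graphs \cite{LR} and by isomorphism of separable Banach spaces \cite{FLR}. Here primeness depends on the axioms.

\begin{mainthm}\label{analytic}
Let $U$ be a complete analytic equivalence relation.
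\begin{enumerate}
\item If every real has a sharp, then for every analytic equivalence relation $R$, either $U\leq_B R$ or $U$ is prime to $R$.
\item If $V=L$, there is an analytic $R<_B U$ to which $U$ is not prime.
\end{enumerate}
\end{mainthm}

Our last two results show that the relations of Theorem~\ref{main} cannot in general be found in the most familiar classes.

\begin{mainthm}\label{orbit}
If $E$ is a Borel orbit equivalence relation of a Polish group action, then $E\not\to_B(\bbF_2)^2_2$.
\end{mainthm}

\begin{mainthm}\label{countable}
If $E$ is a countable Borel equivalence relation and $E\to_B(F)^2_2$, then $F\leq_B\bbE_0$.
\end{mainthm}

The idea behind Theorem~\ref{main} is to let a free group with a perfect set of generators act so that all injective sequences of classes become conjugate. The same group permutes the coordinates of a label, which is a sequence of $\bbE_0$-classes. A Borel coloring then sees only the label, and one label can be chosen so that all its permutations are generic. We develop labels in \S2. In \S3 we carry out the construction, using a fixed point argument to make the resulting relation conjugate its own sequences. Theorem~\ref{analytic} is proved in \S4, and the two negative results in \S5. Standard descriptive set theory can be found in \cite{Kec}.

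\section{Fundamental facts about labels}

Write $\Fr(A)$ for the free group on a set $A$. Let $N$ be the disjoint union of the groups $\Fr(2^n)$ for $n\in\omega$, a countably infinite set.

\begin{dfn}
A \emph{label} is an element of $(2^\omega)^N$ whose entries are pairwise $\bbE_0$-inequivalent. The labels form a dense $G_\delta$ set $\Lambda$. We write $\ell\approx\ell'$ if $\ell(n)\mathrel{\bbE_0}\ell'(n)$ for all $n\in N$. The group $\Sym(N)$ acts on $\Lambda$ by permuting coordinates.
\end{dfn}

The induced action of $\Sym(N)$ on $\Lambda/{\approx}$ is free. By the topological zero--one law, every $\approx$-invariant subset of $\Lambda$ with the Baire property is meager or comeager.

The next lemma is an analogue for $\bbE_0^\omega$ of \cite[Claim 6.29]{KSZ}. The recursion in its proof is essentially that of \cite[Lemma 3.1]{Sh1}. What matters for us is that it handles all permutations at once.

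\begin{lem}\label{generic}
Let $C\subseteq\Lambda$ be $\approx$-invariant and contain $\Lambda\cap\bigcap_k D_k$, where each $D_k\subseteq(2^\omega)^N$ is dense open. There is a dense $G_\delta$ set $G\subseteq\Lambda$, with a code computed from the sequence $\langle D_k\rangle$, such that $\pi\ell\in C$ for all $\ell\in G$ and all $\pi\in\Sym(N)$.
\end{lem}

\begin{proof}
Identify $N$ with $\omega$. The projection $D_{k,n}$ of $D_k$ to the first $n$ coordinates is dense open in $(2^\omega)^n$. Let $G$ consist of the labels $\ell$ such that $(x_0,\dots,x_{n-1})\in D_{k,n}$ for all $k,n$, all distinct $m_0,\dots,m_{n-1}$, and all $x_i\mathrel{\bbE_0}\ell(m_i)$. Since $\bbE_0$ is generated by the countable group of finite bit flips, this is a countable list of dense open conditions. The set $G$ is $\Sym(N)$-invariant, so it is enough to show that $G\subseteq C$.

Given $\ell\in G$, we build $\ell'\approx\ell$ in $\bigcap_kD_k$. Suppose that $\ell'\res n$ has been chosen before stage $k$. It lies in $D_{k,n}$. So there are $n'>n$ and nonempty open sets $W_n,\dots,W_{n'-1}$ such that $D_k$ contains every extension of $\ell'\res n$ whose $i$th entry is in $W_i$ for $n\leq i<n'$. As $\bbE_0$-classes are dense, we may pick $\ell'(i)\in W_i$ equivalent to $\ell(i)$ for these $i$. In the end $\ell'\in C$, and so $\ell\in C$.
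\end{proof}

For a standard Borel space $T$, we regard $\Fr(T)$ as the standard Borel space of reduced words, and call the elements of $T$ \emph{letters}.

\begin{lem}\label{free}
There is a Borel action of $\Fr(T)$ on $\Lambda$, by permutations of coordinates, such that for any $\ell,\ell'$ at most one $w\in\Fr(T)$ satisfies $\ell'\approx w\ell$. The set of pairs $(\ell,\ell')$ for which $w$ exists is Borel, and $w$ is a Borel function of the pair.
\end{lem}

\begin{proof}
We may assume that $T\subseteq2^\omega$. Let $t\in T$ act on $\Fr(2^n)\subseteq N$ by left multiplication by $t\res n$. A nontrivial reduced word acts nontrivially on $\Fr(2^n)$ as soon as its distinct letters have distinct restrictions to $n$. Thus $\Fr(T)$ embeds in $\Sym(N)$, which gives uniqueness. The rest is the Lusin--Souslin theorem, applied to the Borel set $\{(\ell,\ell',w):\ell'\approx w\ell\}$.
\end{proof}

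\section{Sequentially Ramsey equivalence relations}

\subsection{The construction}

Fix a Borel equivalence relation $E$ on a Polish space $X$. Put
\[ Z=X\sqcup(\Lambda\times\omega),\qquad T=Z^\omega\times\omega^\omega, \]
and let $\Fr(T)$ act on $\Lambda$ as in Lemma~\ref{free}. For a letter $t=(p,r)$ we write $t[i]=p(i)$.

Informally, $t$ will send the class of $t[i]$ to the number $i$ while permuting the label. This is the familiar way of making tuples conjugate by freely adjoining conjugators. The resulting relation resembles the group jumps of $\bbE_0$ studied by Clemens and Coskey \cite{CC}, but for an uncountable group.

\begin{dfn}
Let $S\subseteq T$, and let $K$ be a binary relation on $Z$. An \emph{$(S,K)$-path from $i$ to $j$} is a word
\[ w=t_ks_k^{-1}\cdots t_1s_1^{-1}\qquad(k\geq0) \]
with letters in $S$, for which there are natural numbers $i=i_0,i_1,\dots,i_k=j$ with
\[ s_m[i_{m-1}]\KK t_m[i_m]\qquad\text{for }1\leq m\leq k. \]
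Let $\Phi_S(K)$ be the union of $E$ with the set of pairs $((\ell,i),(\ell',j))$ such that $\ell'\approx w\ell$ for some \emph{reduced} $(S,K)$-path $w$ from $i$ to $j$. Put
\[ F^S_0=\Phi_S(\emptyset),\qquad F^S_{n+1}=\Phi_S(F^S_n),\qquad F^S=\bigcup_nF^S_n. \]
\end{dfn}

The operator $\Phi_S$ is monotone, so the sequence increases. For general $S$ the relation $F^S$ need not be transitive. We want $S$ to contain one letter for each $F^S$-injective sequence and no other letters. This requirement is circular, and we meet it by the diagonal argument of Kleene's recursion theorem.

\begin{lem}\label{fixed}
There is a closed set $S\subseteq T$ such that $F^S$ is Borel and $t\mapsto\langle t[i]\rangle_i$ is a bijection of $S$ with
\[ \{p\in Z^\omega:\forall i\neq j\ \neg\,p(i)\mathrel{F^S}p(j)\}. \]
\end{lem}

\begin{proof}
Let $\mathcal U\subseteq2^\omega\times(2^\omega\times T)$ be a closed set whose sections $\mathcal U_a$ are all the closed subsets of $2^\omega\times T$. Put $S_a=\{t:(a,a,t)\in\mathcal U\}$.

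By induction on $n$, the set $\{(a,z,z'):z\mathrel{F^{S_a}_n}z'\}$ is Borel. Indeed, by Lemma~\ref{free} the only possible reduced word is a Borel function of the two labels. To see whether it is a path, we check its shape, check that its letters are in $S_a$, and quantify over the numbers $i_m$. Hence
\[ A=\{(a,p)\in2^\omega\times Z^\omega:\forall i\neq j\ \neg\,p(i)\mathrel{F^{S_a}}p(j)\} \]
is Borel. By \cite[13.7]{Kec}, there is a closed set $B\subseteq2^\omega\times Z^\omega\times\omega^\omega=2^\omega\times T$ which projects bijectively onto $A$. Choose $a$ with $\mathcal U_a=B$. Then $S_a$ is the section $B_a$, which projects bijectively onto $A_a$. So $S=S_a$ is as required.
\end{proof}

Fix this $S$, and write $F_n=F_n^S$ and $F=F^S$. The inclusion of $X$ in $Z$ is a continuous embedding of $E$ into $F$.

\begin{lem}\label{equiv}
$F$ is an equivalence relation. Moreover:
\begin{enumerate}
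\item If $(\ell,i)\FF(\ell',j)$, then $\ell'\approx w\ell$ for some $w$. If also $\ell\approx\ell'$, then $i=j$.
\item If $s,t\in S$ and $s[i]\FF t[j]$, then $(s\ell,i)\FF(t\ell,j)$ for every label $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The relation $F_0$ is the disjoint union of $E$ and ${\approx}\times\Delta(\omega)$. Suppose that $F_n$ is an equivalence relation. We claim that freely reducing an $(S,F_n)$-path from $i$ to $j$ gives another one. There are two kinds of cancellation.

If $t_m=s_m$, then $s_m[i_{m-1}]\mathrel{F_n}s_m[i_m]$. Since $s_m\in S$, Lemma~\ref{fixed} gives $i_{m-1}=i_m$, and the factor $t_ms_m^{-1}$ can be deleted. If $s_{m+1}=t_m$, then
\[ s_m[i_{m-1}]\mathrel{F_n}t_m[i_m]=s_{m+1}[i_m]\mathrel{F_n}t_{m+1}[i_{m+1}], \]
and the two factors can be replaced by $t_{m+1}s_m^{-1}$. This proves the claim.

So the word ``reduced'' may be omitted from the definition of $F_{n+1}$. The empty word is a path from $i$ to $i$, and paths can be inverted and concatenated. Thus $F_{n+1}$ is an equivalence relation, and by induction so is $F$.

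For (1), if $\ell\approx\ell'$ then the reduced path must be empty. For (2), the word $ts^{-1}$ is an $(S,F_n)$-path from $i$ to $j$ for large $n$, and it sends $s\ell$ to $t\ell$.
\end{proof}

By (1), $F$ has uncountably many classes.

\subsection{The partition property}

Fix a label $\ell_*$. For $z\in Z$, list first $z$ and then, in order, the points $(\ell_*,i)$ which are not equivalent to $z$. At most one point is omitted, so this is a member of $[F]^\omega$. Let $t_z\in S$ be its letter. Then $z\mapsto t_z$ is a Borel injection and $t_z[0]=z$. For each label $\ell$ define
\[ f_\ell(z)=(t_z\ell,0). \]

\begin{lem}\label{embed}
Each $f_\ell$ is a Borel embedding of $F$ into itself. If $p\in[F]^\omega$ has letter $t\in S$, then
\begin{equation}\label{key}
f_\ell(p(i))\FF(t\ell,i)\quad\text{for all }i.
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{equiv}(2) shows that $f_\ell$ is a homomorphism. Applied with $s=t_{p(i)}$, it also gives \eqref{key}. Any inequivalent pair extends to a member of $[F]^\omega$, so \eqref{key} and Lemma~\ref{equiv}(1) show that $f_\ell$ is a reduction. It is injective because $\Fr(T)$ acts freely.
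\end{proof}

\begin{lem}\label{two}
Let $P\subseteq[F]^\omega$ be invariant under coordinatewise $F$-equivalence. Suppose that $C=\{\ell:\langle(\ell,i)\rangle_i\in P\}$ has the Baire property. Then there is a label $\ell$ such that $f_\ell\circ p\in P$ either for all $p\in[F]^\omega$ or for none.
\end{lem}

\begin{proof}
The set $C$ is $\approx$-invariant. Replacing $P$ by its complement if necessary, we may assume that $C$ is comeager. By Lemma~\ref{generic} there is an $\ell$ with $t\ell\in C$ for every letter $t$. Now apply \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ be analytic with $F\not\leq_BR$, and let $\chi$ be an $R$-coloring of $[F]^\omega$. Let $P$ be the set of $p\in[F]^\omega$ such that
\[ \chi(\langle p(2i)\rangle_i)\RR\chi(\langle p(2i+1)\rangle_i). \]
This set is analytic and invariant, so Lemma~\ref{two} applies and gives $f=f_\ell$. Call $p,q\in[F]^\omega$ \emph{disjoint} if no entry of $p$ is equivalent to an entry of $q$. Then $\chi(f\circ p)\RR\chi(f\circ q)$ holds either for all disjoint $p,q$ or for none.

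Suppose that it holds for none. Choose labels $\ell_0,\ell_1,\dots$ whose entries all lie in distinct $\bbE_0$-classes. By Lemma~\ref{equiv}(1), points in the ranges of different $f_{\ell_i}$ are inequivalent. So $q_z=\langle f_{\ell_i}(z)\rangle_i$ is in $[F]^\omega$. The sequences $q_z$ and $q_{z'}$ are coordinatewise equivalent if $z\FF z'$, and disjoint otherwise. Hence $z\mapsto\chi(f\circ q_z)$ is a Borel reduction of $F$ to $R$, a contradiction.

So it holds for all disjoint $p,q$. Since $F$ has uncountably many classes, any two members of $[F]^\omega$ are disjoint from a common third. Thus the range of $f$ is homogeneous. It is Borel because $f$ is injective, so $F$ is sequentially Ramsey.

Finally, a coloring of $[F]^n$ induces one of $[F]^\omega$ by restriction to the first $n$ entries. Hence $F\to_B(F)^n_R$ for all $n\leq\omega$ and all analytic $R$ with $F\not\leq_BR$. The cases $n=1$ and $n=2$ give primeness and Borel weak compactness.
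\end{proof}

\begin{cor}
For every Borel equivalence relation $E$ and every $\alpha<\omega_1$, there is a Borel weakly compact $F\geq_B\bbF_\alpha$ which is prime to $E$ and satisfies $F\to_B(E)^n_2$ for all $n\leq\omega$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to the Friedman--Stanley jump of the disjoint union of $E$ and $\bbF_\alpha$. This jump is not reducible to $E$ by \cite{FS}, so neither is $F$.
\end{proof}

This settles the first two parts of \cite[Question 7.2]{Cle}. The third part asks for a jump operator, and we do not know that our construction is monotone.

\begin{question}
Can a sequentially Ramsey extension of $E$ be chosen monotonically in $E$ with respect to $\leq_B$?
\end{question}

\subsection{Arbitrary quotients of the reals}

\begin{proof}[Proof of Theorem~\ref{choiceless}]
Represent the given set as $X/E$, where $X=2^\omega$ and $E$ is now arbitrary. Only Lemma~\ref{fixed} needs to be changed. Let $\mathcal D=(X^2\times2)^\omega$, and let $D\subseteq\mathcal D$ be the set of sequences $\langle(h_k,\epsilon_k)\rangle_k$ with $\epsilon_k=1\Leftrightarrow h_k\in E$ for all $k$. Use the letters $T=Z^\omega\times\omega^\omega\times\mathcal D$, and let $S_a$ consist of those $t$ with $(a,a,t)\in\mathcal U$ whose last coordinate is in $D$.

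The earlier induction shows that $A$ is in the $\sigma$-algebra generated by the Borel sets and the preimages of $E$ under Borel maps. Hence there are Borel maps $h_k$ into $X^2$ such that membership of $(a,p)$ in $A$ is a Borel condition on $(a,p)$ and the truth values of the statements $h_k(a,p)\in E$. Let $A'$ be the Borel set of all $(a,p,\langle(h_k(a,p),\epsilon_k)\rangle_k)$ for which this condition holds with truth values $\epsilon_k$. Then $(a,p)\in A$ exactly when $(a,p,d)\in A'$ for some $d\in D$, and this $d$ is unique. Take a closed $B\subseteq2^\omega\times T$ projecting bijectively onto $A'$, and choose $a$ with $\mathcal U_a=B$. Then $S=S_a$ gives the bijection required in Lemma~\ref{fixed}.

The remaining arguments go through with ``Borel'' omitted, and Lemma~\ref{two} now applies to every invariant $P$. Put $Q=Z/F$. Injective sequences in $Q$ lift to $[F]^\omega$ by countable choice. The proof of Theorem~\ref{main}, with equality on $Y$ in place of $R$, gives either an injection of $Q$ into $Y$ or an injection of $Q$ into itself with homogeneous range.
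\end{proof}

\section{Primeness of the complete analytic equivalence relation}

Let $U$ be a complete analytic equivalence relation, which we may take to be on $2^\omega$. By \cite[Theorem 2.4]{LR}, $U$ is the projection of a tree $\mathcal S$ on $2\times2\times\omega$ with the following properties, where all sequences have the same length:
\begin{itemize}
\item $(u,u,s)\in\mathcal S$;
\item if $(u,v,s)\in\mathcal S$ and $s\leq s'$ pointwise, then $(u,v,s')\in\mathcal S$;
\item if $(u,v,s),(v,w,s')\in\mathcal S$, then $(u,w,s+s')\in\mathcal S$.
\end{itemize}
Intersecting $\mathcal S$ with its image under exchange of the first two coordinates preserves these properties and the projection. So we may assume that $\mathcal S$ is symmetric.

Let $\rho(x,y)\in\omega_1\cup\{\infty\}$ be the rank of the root of the tree $\mathcal S(x,y)$. Then $x\UU y$ if and only if $\rho(x,y)=\infty$. By induction, if nodes $s\in\mathcal S(x,y)$ and $s'\in\mathcal S(y,z)$ of equal length have rank at least $\beta$, then so does $s+s'$ in $\mathcal S(x,z)$. Thus
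\begin{equation}\label{ultra}
\rho(x,z)\geq\min(\rho(x,y),\rho(y,z)).
\end{equation}

Let $\LO$ be the space of linear orders on subsets of $\omega$, and $\WO$ the set of well-orders. Let $\kb(x,y)\in\LO$ code the Kleene--Brouwer order of $\mathcal S(x,y)$. A nonterminal node $s$ has the successors $s^\frown n$ for all $n$ from some point on, and their ranks are nondecreasing in $n$. By induction, $\kb(x,y)$ has order type $\omega^{\rho(x,y)}+1$ when $0<\rho(x,y)<\infty$. It has order type $1$ when the rank is $0$.

\subsection{Primeness from sharps}

We can no longer make all inequivalent pairs conjugate, since inequivalence is not analytic. Instead we use one model pair for each countable ordinal, and arrange that only indiscernible ordinals occur.

Fix a language with $<$ and countably many function symbols of each arity. A \emph{blueprint} is the quantifier-free type of an increasing $\omega$-sequence of order indiscernibles in a structure linearly ordered by $<$. The blueprints form a compact space $\mathcal B$. For $e\in\mathcal B$ and $r\in\LO$, form the Ehrenfeucht--Mostowski structure generated according to $e$ by indiscernibles of order type $r+\omega$. Let $D_e(r)\in\LO$ code its ordering below the first generator of the final $\omega$-block. We use the following standard facts; see \cite[\S9]{Kan} for the last.
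\begin{itemize}
\item The map $(e,r)\mapsto D_e(r)$ is Borel, and $r$ embeds into $D_e(r)$.
\item If $r$ embeds into $r'$, then $D_e(r)$ embeds into $D_e(r')$.
\item If $z^\sharp$ exists, there is an $e$ such that for all $r\in\WO$, $D_e(r)$ is a well-order whose type is a Silver indiscernible for $L[z]$.
\end{itemize}
For the last, $e$ is the type of the first $\omega$ Silver indiscernibles in $\omega_1$, equipped with the functions definable from $z$ over $L_{\omega_1}[z]$.

\begin{thm}\label{pairs}
Assume that every real has a sharp. For every $U\times U$-invariant analytic set $P$, there is a Borel reduction $f$ of $U$ to itself such that $(f(x),f(y))\in P$ either for all $U$-inequivalent $x,y$ or for none.
\end{thm}

\begin{proof}
For $e\in\mathcal B$, put $x\mathrel{U_e}y$ if $D_e(\kb(x,y))\notin\WO$. Then $U\subseteq U_e$. If $x\mathrel{U_e}y$ and $\rho(x,y)\leq\rho(x',y')<\infty$, then $\kb(x,y)$ embeds into $\kb(x',y')$, so $x'\mathrel{U_e}y'$. By \eqref{ultra}, every $U_e$ is an equivalence relation.

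Define an analytic equivalence relation $K$ on $W=(\mathcal B\times2^\omega)\sqcup(\LO\times2)$, keeping the two parts separate, by
\begin{align*}
(e,x)\KK(e',y)&\iff e=e'\text{ and }x\mathrel{U_e}y,\\
(r,i)\KK(r',j)&\iff r\cong r'\text{ and }(i=j\text{ or }r\notin\WO).
\end{align*}
Use the letters $T=\mathcal B\times2^\omega\times2^\omega$. For $t=(e,x,y)$, put $r_t=D_e(\kb(x,y))$. Let $F$ be the equivalence relation on $\Lambda\times W$ generated by ${\approx}\times K$ and all identifications
\begin{equation}\label{ident}
(\ell,(e,x))\sim(t\ell,(r_t,0)),\qquad(\ell,(e,y))\sim(t\ell,(r_t,1)).
\end{equation}
It is analytic.

We have $(e,x)\KK(e,y)$ if and only if $(r_t,0)\KK(r_t,1)$. So there is a permutation of $W/K$ sending the classes of $(e,x)$ and $(e,y)$ to those of $(r_t,0)$ and $(r_t,1)$. Choosing one for each $t$, we get an abstract action of $\Fr(T)$ on $W/K$. If $(\ell,u)\FF(\ell',u')$, then some $w$ satisfies both $\ell'\approx w\ell$ and $[u']_K=w[u]_K$. By freeness on labels,
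\begin{equation}\label{faithful}
(\ell,u)\FF(\ell,u')\iff u\KK u'.
\end{equation}

Let $g$ be a Borel reduction of $F$ to $U$, and put
\[ Q=\{(r,\ell):(g(\ell,(r,0)),g(\ell,(r,1)))\in P\}. \]
Choose a real $z$ such that $Q$ is $\Sigma^1_1(z)$. Each section $Q_r$ is $\approx$-invariant and depends only on the isomorphism type of $r$. Write $Q_\alpha$ for it when $r$ has order type $\alpha$. Since $z^\sharp$ exists, we can fix a label $\ell$ which is Cohen generic over $L[z]$.

We claim that for every infinite $\alpha<\omega_1$:
\begin{enumerate}
\item[(a)] $Q_\alpha$ is comeager if and only if $\mathrm{Col}(\omega,\alpha)$ forces this over $L[z]$;
\item[(b)] for every $\pi\in\Sym(N)$, $\pi\ell\in Q_\alpha$ if and only if $Q_\alpha$ is comeager.
\end{enumerate}
Let $h$ be $\mathrm{Col}(\omega,\alpha)$-generic over $L[z,\ell]$. Such an $h$ exists through any condition. Let $r\in L[z][h]$ code $\alpha$. By Shoenfield absoluteness, $Q_r$ is $\approx$-invariant in $L[z][h]$. So that model contains a sequence of dense open sets $D_k$ such that $\Lambda\cap\bigcap_kD_k$ is contained in $Q_r$ or in its complement. This inclusion is $\Pi^1_2$, so it holds in $V$, and (a) follows. By the product lemma, $\ell$ is Cohen generic over $L[z][h]$. Thus it lies in the set $G$ which Lemma~\ref{generic} assigns to $\langle D_k\rangle$, and (b) follows.

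By (a), the sets $Q_\alpha$ for countable Silver indiscernibles $\alpha$ are either all comeager or all meager. Let $e$ be the blueprint obtained from $z^\sharp$. Then $U_e=U$, so by \eqref{faithful} the map $f(x)=g(\ell,(e,x))$ reduces $U$ to itself. If $x,y$ are inequivalent and $t=(e,x,y)$, then the order type $\alpha$ of $r_t$ is a countable indiscernible. By \eqref{ident}, $(f(x),f(y))\in P$ if and only if $t\ell\in Q_\alpha$. By (b), the answer does not depend on $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic}(1)]
Given a Borel homomorphism $\varphi$ from $U$ to $R$, apply Theorem~\ref{pairs} to $P=\{(x,y):\varphi(x)\RR\varphi(y)\}$. Then $\varphi\circ f$ either maps into one $R$-class or reduces $U$ to $R$.
\end{proof}

\begin{cor}
Assume that every real has a sharp. An analytic equivalence relation $R\supseteq U$ is complete provided that $U\not\leq_BU\res[x]_R$ for all $x$. If a product of two analytic equivalence relations is complete, then so is one of the factors.
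\end{cor}

\begin{proof}
The first statement is primeness for the identity map. For the second, if $U$ is prime to both factors, then it is prime to their product, by treating one coordinate after the other.
\end{proof}

The first statement is an analytic counterpart of Hjorth's question whether weakly universal countable Borel equivalence relations are universal; see \cite[\S3.4]{Cle}.

\subsection{Failure in the constructible universe}

\begin{proof}[Proof of Theorem~\ref{analytic}(2)]
Assume $V=L$. Put $(u,v)\in P$ if $u\UU v$, or if $\rho(u,v)<\infty$ and $u,v\in L_{\rho(u,v)\cdot\omega}$. The set $P$ is analytic. Indeed, we may replace the second clause by the existence of a countable $\omega$-model of ZFC without power set which contains $\mathcal S,u,v$ and satisfies that clause. When $\neg u\UU v$, such a model computes the rank and the relevant level of $L$ correctly.

Let $R\supseteq U$ be the analytic equivalence relation generated by $P$. The description of $P$ remains valid in forcing extensions. So in any extension, if $u$ is not $U$-equivalent to a constructible real, then $[u]_R=[u]_U$.

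Suppose that $h:2^\omega\to2^\omega$ is a Borel map in $L$ sending distinct points to $U$-inequivalent points. We claim that
\begin{equation}\label{cohen}
[h(a)]_R=[h(a)]_U\quad\text{in }L[a],\text{ for }a\text{ Cohen generic over }L.
\end{equation}
Otherwise some condition forces $h(a)\UU u$ for a fixed $u\in L$. Two mutually generic reals extending that condition would then have equivalent images, contradicting Shoenfield absoluteness.

In particular, the range of $h$ is not contained in one $R$-class, since that $\Pi^1_2$ statement would persist to $L[a]$. As $\Delta(2^\omega)\leq_BU$, the identity map witnesses that $U$ is not prime to $R$.

It remains to show that $R$ is not complete. Define $K$ on $2^\omega\times\LO$ by letting $(a,r)\KK(a',r')$ when $a=a'$ and either $r=r'$ or $r,r'\notin\WO$. Suppose that $g$ is a Borel reduction of $K$ to $R$. Fix $r_0\notin\WO$ and put $h(a)=g(a,r_0)$.

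If $a$ is Cohen generic, then $g$ is still a reduction in $L[a]$. By \eqref{cohen}, $g(a,r)\UU h(a)$ there for all $r\notin\WO$. So for each $\beta<\omega_1$, the Borel set $\{r:\rho(h(a),g(a,r))<\beta\}$ is contained in $\WO$. By the boundedness theorem and the countable chain condition, there is a $\theta<\omega_1$ for which the following is forced:
\begin{equation}\label{bound}
\text{every }r\text{ with }\rho(h(a),g(a,r))<\beta\text{ is a well-order of type less than }\theta.
\end{equation}
This is a coanalytic property of $a$. Being forced, it holds on a dense $G_\delta$ set of $a$ in $L$.

The elements of $L_{\omega_1}$ definable from $\mathcal S$, $r_0$ and a code for $g$ form a transitive elementary submodel $L_\gamma$. For each $\beta<\gamma$, this submodel contains such a $\theta$ and a code for such a dense $G_\delta$ set. Since $L_\gamma$ is pointwise definable from the parameters, it is countable in $L_{\gamma+\omega}$. Hence $L_{\gamma+\omega}$ contains a real $a$ which is Cohen generic over $L_\gamma$, and a well-order $r$ of type $\gamma$. By \eqref{bound}, $\rho(h(a),g(a,r))\geq\gamma$.

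The Borel code for $g$ has rank less than $\gamma$, so evaluating it gives $h(a),g(a,r)\in L_{\gamma\cdot\omega}$. Therefore $(h(a),g(a,r))\in P\subseteq R$. But $(a,r_0)$ and $(a,r)$ are $K$-inequivalent, a contradiction.
\end{proof}

\begin{question}
Does primeness of the complete analytic equivalence relation imply that every real has a sharp?
\end{question}

\section{Non-partition results}

\subsection{Orbit equivalence relations}

Clemens colors a pair of countable sets of reals according to whether they are comparable under inclusion. For a general action, we apply this idea at the first level of a Scott analysis at which two orbits differ. The pseudometrics below are a variant of the analyses in \cite{Hjo} and \cite{BDNT}.

Let a Polish group $G$ act on a Polish space $X$, with Borel orbit equivalence relation $E$. By \cite{BK}, we may assume that the action is continuous. Fix a countable dense subgroup $G_0$. Let $|g|$ be the distance from $g$ to the identity in a compatible left-invariant metric. For $O\subseteq X$, put
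\[ \psi_O(x)=\inf\bigl(\{|g|:gx\in O\}\cup\{1\}\bigr). \]
For $\beta<\omega_1$, define a pseudometric recursively by
\[ \delta_\beta(x,y)=\sup_O|\psi_O(x)-\psi_O(y)|, \]
where $O$ ranges over the sets which are open in $X$ or open for some $\delta_{\beta'}$ with $\beta'<\beta$. We have $\delta_\beta(x,gx)\leq|g|$, so the maps $g\mapsto gx$ are continuous for each $\delta_\beta$. In particular, for these $O$ the infimum defining $\psi_O$ may be taken over $G_0$.

Write $x\leq_\beta y$ if $Gx$ is contained in the $\delta_\beta$-closure of $Gy$. Here too, $G$ may be replaced by $G_0$. This is an invariant quasi-order, and we write $\equiv_\beta$ for its symmetrization. Let $\mathcal O_\beta(z)$ be the countable family consisting of a fixed basis for $X$ and the open $\delta_{\beta'}$-balls, for $\beta'<\beta$, with rational radius and center in $G_0z$.

\begin{lem}\label{scott}
\begin{enumerate}
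\item Each $\delta_\beta$ and each $\leq_\beta$ is Borel.
\item If $x\equiv_{\beta'}y\equiv_{\beta'}z$ for all $\beta'<\beta$, then the supremum defining $\delta_\beta(x,y)$ may be taken over $\mathcal O_\beta(z)$.
\item For some $\alpha<\omega_1$, the relation $\equiv_\alpha$ is $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $O\mapsto\psi_O$ takes unions to infima, and $\psi_O(x)$ depends only on $O\cap Gx$. On $Gx\cup Gy$, each set in the definition of $\delta_\beta$ agrees with a union of members of $\mathcal O_\beta(x)\cup\mathcal O_\beta(y)$. So the supremum may be taken over this countable family, which gives (1) by induction. Under the hypothesis of (2), the family $\mathcal O_\beta(z)$ serves the same purpose.

For Borel $B$, let $\psi^*_B(x)$ be the infimum of $1$ and all $s$ such that $\{g:|g|<s,\ gx\in B\}$ is nonmeager. We show by induction that $\psi^*_B$ is $1$-Lipschitz for $\delta_\beta$ when $B\in\mathbf\Sigma^0_{1+\beta}$. For open $B$ we have $\psi_B^*=\psi_B$, and countable unions again become infima. Suppose that $\psi^*_B$ is $\delta_{\beta'}$-continuous. Then $O=\{x:\psi^*_B(x)>0\}$ is $\delta_{\beta'}$-open. Moreover, $gx\in O$ if and only if $g'x\notin B$ for comeagerly many $g'$ in some neighborhood of $g$. Hence $\psi^*_{X\setminus B}=\psi_O$, which is $1$-Lipschitz for $\delta_\beta$ whenever $\beta>\beta'$. This completes the induction.

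If $E$ is $\mathbf\Sigma^0_{1+\alpha}$, apply this with $B$ an orbit. Then $\psi_B^*$ is $0$ on $B$ and $1$ elsewhere. So distinct orbits are at $\delta_\alpha$-distance $1$, proving (3).
\end{proof}

We also use a lemma of Hjorth \cite{Hjo}, recorded as \cite[Lemma 3.2]{Cle}. Let $\varphi$ be a Borel homomorphism from the orbit relation of a continuous action of a Polish group $H$ to $E$, and let $\epsilon>0$. Then for comeagerly many $a$ there is a neighborhood of $1_H$ in which comeagerly many $\pi$ satisfy $\varphi(\pi a)\in\{g\varphi(a):|g|<\epsilon\}$.

\begin{proof}[Proof of Theorem~\ref{orbit}]
For inequivalent $x,y$, put $x\prec y$ if $x\leq_\beta y$ for the least $\beta$ with $x\not\equiv_\beta y$. By Lemma~\ref{scott}, $\prec$ is Borel, and it is invariant and asymmetric. Give a pair color $1$ if it is $\prec$-comparable, and color $0$ otherwise. Let $f$ be a Borel reduction of $\bbF_2$ to $E$. We show that both colors occur in its range.

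If all pairs had color $1$, we could pull $\prec$ back along a reduction of $\bbE_0$ to $\bbF_2$. Writing $\bar a$ for the bitwise complement of $a$, the set $\{a:a\prec\bar a\}$ would be an $\bbE_0$-invariant Borel set which is mapped onto its complement by $a\mapsto\bar a$. This contradicts the zero--one law, as in \cite[\S6]{Cle}.

To find color $1$, let $\beta$ be least such that $f$ maps no comeager subset of $(2^\omega)^\omega$ into one $\equiv_\beta$-class. It exists by Lemma~\ref{scott}(3). Choose $z$ and a comeager set $C$ such that $f(a)\equiv_{\beta'}z$ for all $a\in C$ and $\beta'<\beta$. Shrink $C$ so that the functions $a\mapsto\psi_O(gf(a))$, for $O\in\mathcal O_\beta(z)$ and $g\in G_0$, are continuous on it. By Lemma~\ref{scott}(2), $\delta_\beta(gf(a),gf(a'))$ is lower semicontinuous in $a'\in C$, for each $a\in C$ and $g\in G_0$.

Let $a\oplus b$ be the interleaving of $a$ and $b$. We claim that $f(a)\leq_\beta f(a\oplus b)$ for comeagerly many $(a,b)$. Fix $g\in G_0$ and $\epsilon>0$, and apply Hjorth's lemma to $a\mapsto gf(a)$ and the action of $S_\infty$. For generic $a$ there is a $k$ such that comeagerly many $\pi$ fixing $0,\dots,k-1$ satisfy
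\[ \pi a\in C\quad\text{and}\quad\delta_\beta(gf(a),gf(\pi a))\leq\epsilon. \]
A generic $a$ has dense range, so these points $\pi a$ are dense among the sequences extending $a\res k$. By semicontinuity, $\delta_\beta(gf(a),gf(a'))\leq\epsilon$ for every $a'\in C$ extending $a\res k$. For generic $(a,b)$ and every $k$, the sequence $(a\res k)^\frown(\langle a_{k+n}\rangle_n\oplus b)$ is in $C$, and it is $\bbF_2$-equivalent to $a\oplus b$. So $gf(a)$ is within $\epsilon$ of $Gf(a\oplus b)$. This proves the claim.

By the choice of $\beta$ and the Kuratowski--Ulam theorem, $f(a)\not\equiv_\beta f(b)$ for nonmeagerly many $(a,b)$. Choose such a pair with $a,b,a\oplus b\in C$ and $f(a),f(b)\leq_\beta f(a\oplus b)$. At least one of $f(a)$ and $f(b)$ is not $\equiv_\beta$-equivalent to $f(a\oplus b)$, and that one is $\prec f(a\oplus b)$.
\end{proof}

Each $\bbF_\alpha$ is bireducible with a Borel orbit equivalence relation of $S_\infty$. We therefore obtain negative answers to the second halves of \cite[Questions 7.3 and 7.5]{Cle}.

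\begin{cor}
No $\bbF_\alpha$ with $\alpha\geq2$ is Borel weakly compact, and $E^+\to_B(E)^2_2$ fails for $E=\bbF_2$.
\end{cor}

\subsection{Countable Borel equivalence relations}

The hyperfiniteness argument below is adapted from the proof of generic hyperfiniteness in \cite[Theorem 12.1]{KM}.

\begin{proof}[Proof of Theorem~\ref{countable}]
By the Feldman--Moore theorem, $E$ is the union of the graphs of Borel involutions $g_0,g_1,\dots$. Let $d_k$ be the path metric of the graph generated by $g_0,\dots,g_k$. Put $b_0=0$ and $b_{k+1}=2b_k+4$. By \cite{KST}, Borel graphs of bounded degree have finite Borel chromatic number. So there are Borel maps $c_k:X\to\omega$ which give different values to distinct points at $d_k$-distance at most $b_{k+1}$.

Let $M_k(y)=\{x:c_k(x)=c_k(y)\}$. Say that $P(x,y)$ holds if there are $x'\EE x$ and $y'\EE y$ such that $d_k(x',M_k(y'))\leq1$ for infinitely many $k$. Give an inequivalent pair color $1$ if both $P(x,y)$ and $P(y,x)$ hold, and color $0$ otherwise. This coloring is Borel, symmetric and invariant.

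First we show that $E$ is hyperfinite on $\{x:P(x,y)\}$ for each $y$. Fix $y'\EE y$. Let $E^0$ be equality. Obtain $E^{k+1}$ from $E^k$ by merging, for each $m\in M_k(y')$, all classes which meet the $d_k$-ball of radius $2$ about $m$. Inductively, $E^k$-classes have $d_k$-diameter at most $b_k$. Indeed, no such class meets two of the balls, and the merged classes have diameter at most $2b_k+4$. So the $E^k$ form an increasing sequence of finite Borel equivalence relations.

If $d_k(x',M_k(y'))\leq1$ for infinitely many $k$, then any two points of $[x']_E$ lie in one of these balls for some large $k$. So $[x']_E$ is a single class of $\bigcup_kE^k$. Taking the countable union over $y'$ proves the assertion. It follows that $E$ is hyperfinite on every Borel homogeneous set of color $1$, and so reducible there to $\bbE_0$ by \cite{DJK}.

Now let $\phi$ be a Borel reduction of $\bbE_0$ to $E$. For a finite bit flip $\sigma$, let $j_\sigma(a)$ be the least $j$ with $g_j\phi(a)=\phi(\sigma a)$. Choose a comeager $\bbE_0$-invariant set $C$ on which all $j_\sigma$ and all $c_k\circ\phi$ are continuous. Fix $b\in C$. If $k\geq j_\sigma(\sigma b)$, then every $a\in C$ close enough to $\sigma b$ satisfies
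\[ d_k(\phi(a),\phi(\sigma a))\leq1\quad\text{and}\quad\phi(\sigma a)\in M_k(\phi(b)). \]
The points $\sigma b$ are dense, so $P(\phi(a),\phi(b))$ holds for comeagerly many $a$. By the Kuratowski--Ulam theorem, comeagerly many pairs $(\phi(a),\phi(b))$ have color $1$. Thus $\bbE_0$ does not reduce to a homogeneous set of color $0$. By \cite{HKL}, $E$ is smooth on every Borel set of that kind.

In both cases the restriction of $E$ to a Borel homogeneous set is reducible to $\bbE_0$.
\end{proof}

\begin{question}
Is there a sequentially Ramsey orbit equivalence relation with uncountably many classes? By Theorems~\ref{orbit} and~\ref{countable}, it could be neither above $\bbF_2$ nor countable and non-hyperfinite.
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge Univ. Press, 1996.

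\bibitem{BDNT} I. Ben Yaacov, M. Doucha, A. Nies and T. Tsankov, \emph{Metric Scott analysis}, Adv. Math. 318 (2017), 46--87.

\bibitem{CM} W. Chan and C. Meehan, \emph{Definable combinatorics of some Borel equivalence relations}, arXiv:1709.04567.

\bibitem{Cle} J. D. Clemens, \emph{Relative primeness and Borel partition properties for equivalence relations}, Trans. Amer. Math. Soc. 375 (2022), 111--149; arXiv:2006.00162.

\bibitem{CC} J. D. Clemens and S. Coskey, \emph{New jump operators on equivalence relations}, arXiv:2008.06613.

\bibitem{Con} C. T. Conley, \emph{Canonizing relations on nonsmooth sets}, J. Symbolic Logic 78 (2013), 101--112.

\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994), 193--225.

\bibitem{FLR} V. Ferenczi, A. Louveau and C. Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. Lond. Math. Soc. 79 (2009), 323--345.

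\bibitem{FS} H. Friedman and L. Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic 54 (1989), 894--914.

\bibitem{HKL} L. A. Harrington, A. S. Kechris and A. Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903--928.

\bibitem{Hjo} G. Hjorth, \emph{Classification and orbit equivalence relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{Kan} A. Kanamori, \emph{The higher infinite}, 2nd ed., Springer, 2003.

\bibitem{KSZ} V. Kanovei, M. Sabok and J. Zapletal, \emph{Canonical Ramsey theory on Polish spaces}, Cambridge Tracts in Math. 202, Cambridge Univ. Press, 2013.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. 10 (1997), 215--242.

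\bibitem{KM} A. S. Kechris and B. D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem{LR} A. Louveau and C. Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. 357 (2005), 4839--4866.

\bibitem{Sh1} A. Shani, \emph{Generic dichotomy for homomorphisms for $E_0^{\mathbb N}$}, arXiv:2408.01261.

\bibitem{Sh2} A. Shani, \emph{The finite Friedman--Stanley jumps: generic dichotomies for Borel homomorphisms}, arXiv:2405.18360.

\bibitem{She} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.

\end{thebibliography}

\end{document}
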